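\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dc}{d_{\mathrm{crit}}}
\newcommand{\Gb}{\overline{G}_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\title{Sharp asymptotics for the cogrowth and spectral gap of generic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a random group on $m$ generators at density $0<d<1/2$ and length $\ell$, we show that the cogrowth exponent exceeds $1/2$ by an amount asymptotic to an explicit constant times $\ell\,(2m-1)^{-(1-2d)\ell/4}$. Ollivier had proved that this amount tends to $0$. For a random quotient of any non-elementary torsion-free hyperbolic group, at any subcritical density, we determine the increase of the spectral radius to first order. We also prove that the regular representations of these quotients converge strongly to that of the initial group.
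\end{abstract}

\paragraph{The cogrowth of a generic group.}
Let $G$ be a group with $m\geq2$ generators and put $q=2m-1$. The cogrowth exponent $\eta(G)$ is the growth rate, in base $q$, of the set of reduced words which are trivial in $G$. It carries the same information as the spectral radius $\rho(G)$ of the simple random walk, by Grigorchuk's formula \cite{Gri}
\begin{equation}\label{grig}
2m\,\rho=q^{\eta}+q^{1-\eta}.
\end{equation}
Only the free group attains the minimal value $\eta=1/2$.

Grigorchuk \cite{Gri} and Champetier \cite{Ch} showed that $\eta$ is close to $1/2$ for small cancellation presentations with few, long relators. Ollivier \cite{O2} proved that $\eta\to1/2$ for random groups in Gromov's density model \cite{Gro}, at every density $d<1/2$. More recently, Bodart and Osin \cite{BO} proved that $\rho$ is continuous on the set of all $C'(1/6)$ groups, which contains random groups for $d<1/12$. In the other direction, lower bounds on $\rho$ in terms of short cycles were given by Paschke \cite{P}, Bartholdi \cite{B}, and Ab\'ert, Glasner and Vir\'ag \cite{AGV}.

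To our knowledge, the rate of convergence in Ollivier's theorem was not known. We find it, together with the constant. For random quantities, $X\sim Y$ means that $X/Y\to1$ in probability as $\ell\to\infty$, and ``a.a.s.'' means with probability tending to $1$.

\begin{thm}\label{free}
Let $0<d<1/2$, and let $G$ be defined by $\lfloor q^{d\ell}\rfloor$ random reduced words of length $\ell$ on $m\geq2$ generators. Then
\[
\eta(G)-\frac12\ \sim\ c_m\sqrt{\Big(1-\frac1m\Big)d(1-d)}\;\,\ell\,q^{-(1-2d)\ell/4},
\qquad c_m=\frac{2(m-1)}{\sqrt{mq}\,\log q}.
\]
If instead the words are cyclically reduced, or if $d=0$, then
\[
\eta(G)-\frac12\ \sim\ c_m\sqrt{\ell}\;q^{-(1-2d)\ell/4}.
\]
\end{thm}

Thus cogrowth distinguishes the two usual versions of the model.

\paragraph{Random quotients.}
The main theorem of \cite{O2} concerns a random quotient $G$ of a non-elementary torsion-free hyperbolic group $G_0$. The relators are $\lfloor b^{d\ell}\rfloor$ random words of length $\ell$, either plain ($b=2m$) or reduced ($b=q$). The theorem says that $\eta(G)\to\eta(G_0)$ whenever $d$ is less than the density $\dc$ at which the quotient collapses.

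To state the sharp form, let $M$ be the Markov operator of the simple random walk on $G_0$, and let $g_\lambda=(\lambda-M)^{-1}\delta_1$ be its Green function. To a non-trivial conjugacy class $c$ of $G_0$ we attach the number
\begin{equation}\label{chi}
\chi(c)=\lim_{\lambda\downarrow\rho(G_0)}\ \frac{\sum_{x\in c}g_\lambda(x)}{\sum_{x\in G_0}g_\lambda(x)^2}.
\end{equation}
We will see that the limit exists.

\begin{thm}\label{main}
Let $G_0$ be a non-elementary torsion-free hyperbolic group, and let $G$ be a random quotient of $G_0$ by plain or reduced words, at density $0\leq d<\dc$ and length $\ell$. Then
\[
\rho(G)-\rho(G_0)\ \sim\ \sum_c\chi(c),
\]
where $c$ runs over the non-trivial conjugacy classes of $G_0$ containing a relator or the inverse of a relator. Moreover, $-\frac1\ell\log\big(\rho(G)-\rho(G_0)\big)$ converges in probability to a constant
\[
\gamma_1\ \geq\ \gamma_0:=(\dc-d)\log b\ >\ 0 .
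\]
\end{thm}

So to first order the relators contribute separately, although near $\dc$ they overlap heavily. The asymptotics of $\eta(G)-\eta(G_0)$ follow from \eqref{grig}.

The exponent $\gamma_1$ is identified in Proposition~\ref{adm}. In the setting of Theorem~\ref{free} it equals $\gamma_0$. In all other cases, $\gamma_1\ell$ is asymptotic to the least value of $-\log g_{\rho(G_0)}$ on a relator. We do not treat groups with torsion, or densities which tend to $\dc$ with $\ell$.

\paragraph{Other operators.}
An exponential upper bound holds for every symmetric finitely supported walk, and this controls the whole group algebra. For $f\in\mathbb C[G_0]$, let $\|f\|_G$ be the norm of $f$ acting by convolution on $\ell^2(G)$.

\begin{thm}\label{strong}
Let $G_0$ and $G$ be as in Theorem~\ref{main}. If $\mu$ is a finitely supported symmetric probability measure whose support generates $G_0$, and $\eps>0$, then a.a.s.
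\[
0\leq\|\mu\|_G-\|\mu\|_{G_0}\leq e^{-(\gamma_0-\eps)\ell}.
\]
For every $f\in\mathbb C[G_0]$, we have $\|f\|_G\to\|f\|_{G_0}$ in probability.
\end{thm}

\paragraph{On the proofs.}
The spectral radius of $G$ is the threshold in $\lambda$ for the convergence of $Z=\sum g_\lambda(n)$, where $n$ runs over the non-trivial elements of the kernel of $G_0\to G$. Put $\sigma=\|g_\lambda\|_2^{-2}$ and $\Delta=\sum_c\chi(c)$. We show that a typical $n$ is conjugate either to a relator or to a product of two shorter elements of the kernel. This leads to an approximate equation
\[
\sigma Z\approx\Delta+JZ^2 .
\]
The constant $J$ also satisfies $\sigma^2\approx4J(\lambda-\rho(G_0))$, so the discriminant vanishes at $\lambda\approx\rho(G_0)+\Delta$. Section~\ref{secrho} makes this rigorous. It needs a count of the kernel which gains an exponential factor for each relator used, and this is the object of Sections~\ref{secloc} and~\ref{seccount}. The free case is computed last.

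We rely on Ollivier's isoperimetric inequality \cite{O1} and on Gou\"ezel's estimates for the Green function \cite{Go}, both stated below. We also borrow two ideas from \cite{O1,O2}: a locality principle for cogrowth, and the ordering of the relators of a diagram by multiplicity. The picture of trees carrying relators is that of \cite{Ch} and \cite{B}. Other sources are credited where they are used.

\section{Definitions and background}

Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, may depend on $G_0$, $\mu$, $d$ and on parameters which have been fixed. They never depend on $\ell$, on $\lambda$ or on the relators. We write $|x|$ for the word norm in $G_0$.

\subsection{Axes in hyperbolic groups}

We use freely the basic facts of \cite{GH}, in particular tree approximation, the stability of quasi-geodesics, and the fact that local quasi-geodesics at a large enough scale are quasi-geodesics. Let $\Gb=G_0\cup\partial G_0$, and let $(x|y)$ be the Gromov product based at $1$.

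For $x\neq1$, let $[x]$ be the least norm of a conjugate of $x$. Write $x=uru^{-1}$, where $r$ is a word of length $[x]$. The line through $u$ labelled $\cdots rrr\cdots$ is an \emph{axis} of $x$. Its subpaths of length at most $[x]$ are geodesic.

Axes are quasi-geodesics with uniform constants. For large $[x]$ this holds because they are local geodesics, and the remaining words $r$ are finite in number and of infinite order. All axes of $x$ join its fixed points $x^-,x^+\in\partial G_0$. There is $\tau(x)\in(0,[x]]$ such that $x^j$ moves the points of an axis by $|j|\tau(x)+O(1)$, and
\begin{equation}\label{disp}
\dist(z,xz)=[x]+2\dist(z,\text{axis})+O(1)\qquad(z\in G_0).
\end{equation}
The \emph{height} of $x$ is $\hgt(x)=(|x|-[x])/2$. Up to $O(1)$, it equals both $(x^-|x^+)$ and the distance from $1$ to an axis. Also $(x|x^+)\geq[x]+\hgt(x)-O(1)$.

\subsection{The density model}

If $G$ is not free on its generators, $\eta(G)$ is defined by requiring that $q^{\eta n+o(n)}$ reduced words of even length $n$ be trivial in $G$. For the free group one sets $\eta=1/2$. The critical density, found in \cite{O1}, is $\dc=-\log_{2m}\rho(G_0)$ for plain words and $\dc=1-\eta(G_0)$ for reduced words.

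Fix $0\leq d<\dc$ and pick $\lfloor b^{d\ell}\rfloor$ words of length $\ell$, uniformly and independently. Let $N$ be their normal closure in $G_0$. Put $G=G_0/N$ and $N^*=N\setminus\{1\}$.

We replace each of these words $w$ by a shortest conjugate $r=y^{-1}wy$, with $|y|$ minimal and ties broken by a fixed rule. By \eqref{disp},
\begin{equation}\label{stem}
|w|=2|y|+|r|+O(1).
\end{equation}
From now on the \emph{relators} are these elements $r$, and $R$ is the indexed family they form. Each is spelled as its lexicographically first geodesic word. A subword of a relator is then determined by its value in $G_0$.

The \emph{area} $\A(n)$ of $n\in N$ is the least $k$ such that $n$ is a product of $k$ conjugates of relators or of their inverses.

\begin{prop}[Ollivier]\label{iso}
There is $\kappa>0$ such that a.a.s.:
\begin{itemize}
\item[(a)] $|n|\geq\kappa\ell\,\A(n)$ for all $n\in N$;
\item[(b)] every closed path of length $L\geq2\ell$ in the Cayley graph of $G$ has two vertices, at distance at most $\kappa^{-1}\ell\log(L/\ell)$ in $G$, which cut it into two arcs of length at least $L/5$.
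\end{itemize}
\end{prop}

Part (a) is contained in the isoperimetric inequality \cite[Proposition~32]{O1}, restated at the beginning of \cite[Section~4]{O2}. Part (b) is \cite[Lemma~10]{O2} applied with that inequality. Cyclically reduced words are covered as well. We assume (a) and (b) in all geometric arguments. In particular $[n]\geq\kappa\ell$ for $n\in N^*$.

\subsection{Green functions}

Fix a measure $\mu$ as in Theorem~\ref{strong} and write $\rho=\|\mu\|_{G_0}<1$. For $\rho\leq\lambda\leq1$ put
\[
g_\lambda(x)=\sum_{n\geq0}\lambda^{-n-1}\mu^{*n}(x),\qquad g_\lambda(x,y)=g_\lambda(x^{-1}y).
\]
These sums are finite even at $\lambda=\rho$ (see \cite[Section~2.1]{Go}). For $\lambda>\rho$ let $\sigma=\sigma(\lambda)=\|g_\lambda\|_2^{-2}$. The resolvent identity gives $\partial_\lambda g_\lambda=-g_\lambda*g_\lambda$.

\begin{prop}[Gou\"ezel]\label{gou}
The following hold, with (a)--(c) uniform in $\lambda\in[\rho,1]$.
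\begin{itemize}
\item[(a)] If $(x^{-1}|y)\leq D$, then $g_\lambda(xy)\leq C_D\,g_\lambda(x)g_\lambda(y)$.
\item[(b)] The ratio $g_\lambda(x,y)g_\lambda(x',y')/\big(g_\lambda(x,y')g_\lambda(x',y)\big)$ tends to $1$ as the distance between the geodesics $[x,x']$ and $[y,y']$ tends to infinity.
\item[(c)] $\sum_{|x|=n}g_\lambda(x)^2\leq C$ for all $n$.
\item[(d)] $\sigma^2/(\lambda-\rho)$ has a positive finite limit as $\lambda\downarrow\rho$.
\end{itemize}
\end{prop}

These are Theorems~2.3 and~2.9, Lemma~2.5 and Theorem~3.1 of \cite{Go}. We denote the limit in (d) by $4J$.

Call $h:G_0\to[0,\infty)$ a \emph{length function} if it is symmetric and subadditive, vanishes at $1$, and satisfies $h(xy)\geq h(x)+h(y)-C_D$ whenever $(x^{-1}|y)\leq D$. Such a function is additive along a quasi-geodesic, up to $O(1)$ for each subdivision point.

The ratio $g_\lambda(x)/g_\lambda(1)$ is the generating function, in the variable $1/\lambda$, of the first visit to $x$. Hence $h_\lambda=-\log(g_\lambda/g_\lambda(1))$ is subadditive and non-decreasing in $\lambda$. By (a) it is a length function, with uniform constants. We write $h=h_\rho$.

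\begin{lem}\label{conv}
For $y\in G_0$, $L\leq\infty$ and $\rho\leq\lambda\leq1$,
\[
\sum_{|x|\leq L}g_\lambda(x)g_\lambda(x^{-1}y)\leq C(1+|y|)\,g_\lambda(y)\sum_{|z|\leq L}g_\lambda(z)^2 .
\]
Consequently $g_\lambda(y)\leq g_\rho(y)\leq g_\lambda(y)\exp\big(C(1+|y|)\sqrt{\lambda-\rho}\,\big)$.
\end{lem}

\begin{proof}
Let $p$ be a vertex closest to $x$ on a fixed geodesic $[1,y]$, and put $z=p^{-1}x$. Then $|z|\leq|x|$, and $p$ is within $O(1)$ of $[1,x]$ and of $[x,y]$. So the term indexed by $x$ is $O(g_\lambda(y)g_\lambda(z)^2)$. Summing over $p$ and $z$ gives the first claim. For $L=\infty$ it reads $-\partial_\lambda\log g_\lambda(y)\leq C(1+|y|)/\sigma$, which we integrate using Proposition~\ref{gou}(d).
\end{proof}

\section{Locality of the weighted count of relations}\label{secloc}

Given $\gamma>0$, put
\[
Q(L)=\sum_{n\in N,\ |n|\leq L}\exp\big(\gamma\ell\,\A(n)-h(n)\big).
\]
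The identity contributes $1$. We show that it suffices to bound $Q$ at a fixed multiple of $\ell$. This is a weighted version of \cite[Proposition~8]{O2}.

\begin{prop}\label{local}
For every $\eps\in(0,1)$ there is $A\geq1$, independent of $\ell$ and $R$, such that $Q(A\ell)\leq e^\ell$ implies $Q(L)\leq e^{\eps L}$ for all $L\geq A\ell$.
\end{prop}

\begin{proof}
Let $L\geq4\ell$ and $T=\kappa^{-1}\ell\log(L/\ell)$. Take $n\in N$ with $L/2<|n|\leq L$. By Proposition~\ref{iso}(b), a geodesic word for $n$ can be written $xuy$, where $L/10\leq|u|\leq4L/5$ and $u$ is equal in $G$ to some $z$ with $|z|\leq T$.

The elements $n'=uz^{-1}$ and $n''=xzy$ lie in $N$, and $n=xn'x^{-1}n''$. Hence
\[
\A(n)\leq\A(n')+\A(n''),\qquad h(n)\geq h(n')+h(x)+h(x^{-1}n'')-O(T).
\]
The triple $(n',n'',x)$ determines $n$. We sum first over $x$, by Lemma~\ref{conv} and Proposition~\ref{gou}(c). Absorbing powers of $L$ into $e^{CT}$, we get
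\[
Q(L)\leq e^{CT}\max_{L/10\leq L'\leq4L/5}Q(L'+T)\,Q(L-L'+T).
\]
The elements with $|n|\leq L/2$ are accounted for by $L'=L/2$, since $Q\geq1$.

Put $f(t)=\ell^{-1}\log Q(t\ell)$. If $A$ is large, then for every $t\geq A$ there are $t',t''\in[t/10,\,0.95\,t]$ with
\[
t\leq t'+t''\leq t+C\log t,\qquad f(t)\leq f(t')+f(t'')+C\log t .
\]
We claim that $f(t)\leq\eps t-\sqrt t$ for $t\geq A/10$. On $[A/10,A]$ this holds for large $A$, because $f\leq1$ there. It passes from $t',t''$ to $t$, again for large $A$, because $\sqrt{t'}+\sqrt{t''}\geq\sqrt{t/0.95}\geq\sqrt t+2C\log t$. The claim follows by induction.
\end{proof}

\section{Application to random quotients}\label{seccount}

\subsection{The law of a relator}

The following definition isolates what the count needs from the random model.

\begin{defi}\label{defadm}
A number $\gamma>0$ is \emph{admissible} if there is $s\in[0,1]$ with the following property. For every $\eps>0$ there is a length function $v$ such that:
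\begin{itemize}
\item[(i)] for large $\ell$ and all $x\in G_0$, each relator $r$ satisfies
\[
|R|\,\Pr(r=x)\leq e^{-(s\gamma-\eps)\ell-v(x)};
\]
\item[(ii)] $\sum_{|x|\leq\ell}e^{-v(x)-t(x)}=O(\ell)$, where $t=\min(v,sh)$;
\item[(iii)] if $s<1$, then $v\geq h$, and a.a.s.\ $h(r)\geq(\gamma-\eps)\ell$ for all $r\in R$.
\end{itemize}
\end{defi}

\begin{lem}\label{distinct}
In the setting of Theorem~\ref{free}, a.a.s.\ no relator is a proper power, and no two relators are conjugate up to inversion.
\end{lem}

\begin{proof}
There are $O(q^{\ell-2j})$ cyclically reduced words of length $\ell-2j$, and $O(q^{\ell/2-j})$ of them are proper powers. A relator equals any one of these words with probability $O(q^{j-\ell})$. Summing over $j$, a relator is a proper power with probability $O(\ell q^{-\ell/2})$, and two relators are conjugate up to inversion with probability $O(\ell^2q^{-\ell})$. Since $d<1/2$, a union bound concludes.
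\end{proof}

\begin{prop}\label{adm}
The number $\gamma_0$ is admissible for every $\mu$. If $\mu$ is the simple walk, there is an admissible $\gamma_1\geq\gamma_0$ such that, for every $\eps>0$, a.a.s.
\begin{equation}\label{lower}
\sum_{r}e^{-h(r)}\geq e^{-(\gamma_1+\eps)\ell},
\end{equation}
the sum being over the distinct elements of $R$.
\end{prop}

\begin{proof}
Put $\alpha=d\log b$ and $\beta_c=\dc\log b$, so that $\gamma_0=\beta_c-\alpha$. Let $\pi_n$ be the law in $G_0$ of a random word of length $n$.

For $0\leq\beta<\beta_c$, the function $\sum_ne^{\beta n}\pi_n$ is comparable to the Green function of the \emph{simple} walk at a parameter $\lambda(\beta)\in(\rho(G_0),1]$. For plain words $\lambda(\beta)=e^{-\beta}$. For reduced words $\lambda(\beta)=(z^{-1}+qz)/2m$ with $z=e^\beta/q$. This follows from the classical identity behind \eqref{grig},
\[
\sum_nz^nA_n=(1-z^2)(1-2mzM+qz^2)^{-1}\qquad(0<z<q^{-\eta(G_0)}),
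\]
where $A_n$ is the sum of the reduced words of length $n$.

Let $v_\beta$ be the length function of the simple walk at $\lambda(\beta)$. Then $\pi_n\leq Ce^{-\beta n-v_\beta}$. By \eqref{stem}, a word $w=yry^{-1}$ has $v_\beta(w)=2v_\beta(y)+v_\beta(r)+O(1)$. Since $\sum_ye^{-2v_\beta(y)}<\infty$, we obtain
\begin{equation}\label{intens}
|R|\,\Pr(r=x)\leq Ce^{-(\beta-\alpha)\ell-v_\beta(x)}.
\end{equation}
This also holds for cyclically reduced words, whose law is at most a constant times that of reduced words.

Take $s=1$ and $v=v_\beta$ with $\beta$ close to $\beta_c$. Then (i) holds for $\gamma_0$. Condition (ii) follows from $e^{-v-t}\leq e^{-2v}+e^{-2h}$ and Proposition~\ref{gou}(c). So $\gamma_0$ is admissible.

Now let $\mu$ be the simple walk, so that $v_\beta\geq h$. For all $\beta<\beta_c$ and $a>0$,
\begin{equation}\label{ld}
\pi_n(h\leq an)\leq e^{an}\sum_{|x|\leq n}\pi_n(x)e^{-h(x)}\leq Cn\,e^{(a-\beta)n}.
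\end{equation}
We distinguish three cases.

\smallskip
\emph{The setting of Theorem~\ref{free}.} Here $h(x)=\frac12|x|\log q$ (see Section~\ref{secfree}). By Lemma~\ref{distinct}, \eqref{lower} holds with $\gamma_1=\gamma_0$.

\smallskip
\emph{Density $0$.} There is a single word $w=yry^{-1}$, whose letters form a stationary ergodic sequence. By Kingman's theorem $h(w)/\ell$ tends in probability to a constant $\gamma_1$, and $\gamma_1\geq\beta_c=\gamma_0$ by \eqref{ld}. Take $s=0$ and $v=v_0$, so that (i) is \eqref{intens}. From $\|\mu^{*n}\|_2\leq\rho^n$ we get
\[
\sum_{|x|\leq\ell}g_1(x)\leq\sum_n\min\big(1,(2m+1)^\ell\rho^n\big)=O(\ell),\qquad
\sum_{|y|\geq j}g_1(y)^2=O(\rho^{2j}).
\]
The first bound is (ii). Together they give $\Pr(|y|\geq\sqrt\ell)=O(\ell\rho^{2\sqrt\ell})$. Hence $h(r)/\ell\to\gamma_1$, which proves (iii) and \eqref{lower}.

\smallskip
\emph{The remaining cases.} Now $0<\alpha<\beta_c$, and $\pi_n(1)=e^{-\beta_cn+o(n)}$ for even $n$. Any two words of the model can be joined by one letter into a word of the model, and $h$ is subadditive. So, for a large constant $C$, the function
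\[
(n,a)\longmapsto C-\log\pi_{n-1}(h\leq a-C)
\]
is subadditive in the pair $(n,a)$. By Fekete's lemma, its value at $(n,an)$ divided by $n$ has a limit $I(a)\leq\beta_c$ for each $a>0$. The function $I$ is non-increasing and midpoint convex, hence convex and continuous. Therefore
\[
I(a)=-\lim_n\tfrac1n\log\pi_n(h\leq an).
\]
It vanishes for large $a$, and $I(a)\geq\beta_c-a$ by \eqref{ld}. So there is a unique $\gamma_1$ with
\[
I(\gamma_1)=\alpha,
\]
and $\gamma_1\geq\gamma_0$. Since $I(\gamma_1+\eps/2)<\alpha$, a.a.s.\ one of the words has $h(w)\leq(\gamma_1+\eps/2)\ell$. As $h(r)\leq h(w)+O(1)$, this gives \eqref{lower}.

Choose a supporting line $I(a)\geq\alpha-s(a-\gamma_1)$. Large values of $a$ show that $s>0$. Letting $a\to0$ gives $\alpha+s\gamma_1\leq\beta_c$, and so $s\leq1$. Cutting the bounded range of $h/n$ into short intervals yields
\[
\sum_x\pi_n(x)e^{-sh(x)}\leq e^{-(\alpha+s\gamma_1)n+o(n)}.
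\]
We may assume that $\eps$ is small. Take $\beta=\alpha+s\gamma_1-s\eps/2$ and $v=v_\beta$. Then $\sum_xe^{-v(x)-sh(x)}<\infty$, which gives (ii), and \eqref{intens} gives (i). Finally, by \eqref{intens} the expectation of $\sum_{r\in R}e^{-sh(r)}$ is $O(e^{-s(\gamma_1-\eps/2)\ell})$. Markov's inequality gives (iii).
\end{proof}

\subsection{Diagrams with boundedly many edges}\label{secdiag}

Fix $A$ and put $K=A/\kappa$. We describe the elements of $N$ of norm at most $A\ell$ by diagrams whose edges are labelled by elements of $G_0$. The tool is the minimal graph method of Arzhantseva and Ol'shanski\u\i\ \cite{AO}; see \cite{A} for statements close to the next lemma.

\begin{lem}\label{graph}
Let $\ell$ be large and let $H\subset N$ be a subgroup generated by $k\leq K$ elements. There is a finite connected based graph $Y$, with edges labelled by generators, such that:
\begin{itemize}
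\item labels define an isomorphism $\pi_1(Y)\to H$;
\item $Y$ has girth at least $\kappa\ell$ and at most $2k$ \emph{nodes}, a node being the base point or a vertex of degree other than $2$;
\item the labels of reduced paths in $Y$ are uniform quasi-geodesics of $G_0$.
\end{itemize}
\end{lem}

\begin{proof}
Among the labelled based graphs of rank at most $k$ whose fundamental group has image $H$, take one with the fewest edges. Only the base point can have degree $1$, so there are at most $2k$ nodes. An embedded cycle has non-trivial label, since otherwise one of its edges could be deleted. This label lies in $N$, so the cycle has length at least $\kappa\ell$.

Let $p$ be an embedded path, of length $L$ and with label $x\in G_0$. The nodes cut it into at most $2k+1$ pieces. Attach a new path with the same endpoints, labelled by a geodesic word for $x$, and delete the interior of the longest piece. This changes neither the rank nor the image of the fundamental group. By minimality $|x|\geq L/(2k+1)$.

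Thus reduced paths are local quasi-geodesics at scale $\kappa\ell/2$, and so uniform quasi-geodesics for large $\ell$. A non-trivial reduced loop has length at least $\kappa\ell$, so its label is non-trivial.
\end{proof}

Let $n\in N^*$ have norm at most $A\ell$ and area $k$, so that $k\leq K$. Write $n=f_1\cdots f_k$, each $f_i$ being conjugate to a relator or its inverse, and apply the lemma to $H=\langle f_1,\dots,f_k\rangle$.

Regard $Y$ as a graph whose vertices are the nodes and whose edges are the arcs between nodes. Represent $n$ by a reduced based loop, and the conjugacy class of each $f_i$ in $H$ by a cyclically reduced loop. By the lemma these loops have length $O(\ell)$, so they traverse $O(1)$ arcs.

Van Kampen's lemma over $Y$ gives a planar diagram whose boundary is the first loop and whose faces are bounded by the others. It has $O(1)$ edges and exactly $k$ faces, since $\A(n)=k$. Each edge carries a label in $G_0$ of norm $O(\ell)$. We call an edge \emph{inner}, \emph{outer}, or a \emph{filament} according as two, one, or none of its sides lie on a face. The diagram has three properties.

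\begin{itemize}
\item[(D1)] Up to $O(1)$, $h(n)$ is the sum of $h$ over the labels along the boundary path. Outer edges occur once in this path, and filaments twice.

\item[(D2)] If a face bears the relator $r$, the edges around it correspond to disjoint intervals of the cyclic word $r$, which cover all but $O(1)$ letters. The value of each interval is $yx^{\pm1}y'$, where $x$ is the label of the edge and $|y|,|y'|=O(1)$.

\item[(D3)] Read the boundaries of the faces on the two sides of an inner edge, both starting along that edge in the same direction. The resulting elements $f,f'\in G_0$ satisfy $f'\neq f^{\pm1}$.
\end{itemize}

Property (D1) holds because the boundary label is a quasi-geodesic. For (D2), repeat the boundary label of the face periodically. This gives a quasi-geodesic at bounded distance from an axis labelled $\cdots rrr\cdots$. Project the nodes equivariantly to that axis, and trim the resulting intervals by $O(1)$.

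For (D3), we may work in the free group $\pi_1(Y)$. Two cyclically reduced loops with the same first edge are not mutually inverse. If they were equal and the faces were distinct, the two faces would cancel, contradicting $\A(n)=k$. If they were equal and the faces coincided, then $f$ would be conjugate to its inverse in a free group.

\subsection{Counting the relations}

\begin{prop}\label{count}
If $\gamma$ is admissible and $\eps>0$, then a.a.s.\ $Q(L)\leq e^{\eps L}$ for all $L\geq\ell$.
\end{prop}

\begin{proof}
Fix $A\geq1$ and $K=A/\kappa$, and then fix $\eps>0$. We show that a.a.s.\ $Q(A\ell)\leq e^{7K\eps\ell}$. Since $A$ and $\eps$ are arbitrary, Proposition~\ref{local} and the monotonicity of $Q$ then give the result. Let $s,v,t$ be as in Definition~\ref{defadm}.

\smallskip
\emph{Step 1: a weight on tuples of relators.} Cut each relator into \emph{blocks} of $B=\lceil\sqrt\ell\rceil$ letters, the last block being possibly shorter. Let $r_1,\dots,r_j$ be relators with distinct indices, where $j\leq K$.

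Call a block of $r_i$ \emph{forced} if its value is $yx^{\pm1}y'$, where $|y|,|y'|\leq C_1$ and $x$ is a subword either of one of $r_1,\dots,r_{i-1}$ or of the part of $r_i$ preceding the block. Here $C_1$ is a constant large enough for the bounded errors of Step~2. The \emph{score} of a block with value $x$ is $v(x)$ if it is forced, and $-t(x)$ otherwise. Put
\[
w_i=\exp\big((s\gamma-\eps)\ell+\text{total score of }r_i\big),\qquad W_i=w_1\cdots w_i .
\]

Condition on $r_1,\dots,r_{i-1}$. By (i) and the additivity of $v$, the conditional expectation of $|R|\,w_i$ is at most
\[
e^{O(B)}\sum_{r_i}\ \prod_{\text{unforced blocks }x}e^{-v(x)-t(x)} .
\]
Fix the length of $r_i$ and the set of forced blocks, and sum over one block at a time, starting with the last. Given what precedes it, a forced block has $O(\ell^2)$ possible values. An unforced block contributes $O(\ell)$ by (ii). So the expression is at most $e^{O(B\log\ell)}$.

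By Markov's inequality, a.a.s.
\begin{equation}\label{markov}
\sum_{(r_1,\dots,r_j)}W_j\leq e^{\eps\ell}\qquad\text{for all }j\leq K.
\end{equation}
For integers $K\geq k_1\geq\dots\geq k_j\geq1$ and $k_{j+1}=0$, put
\[
V=\prod_iw_i^{k_i}=\prod_iW_i^{k_i-k_{i+1}}.
\]
By \eqref{markov} every $W_i$ is at most $e^{\eps\ell}$, so $V\leq e^{(K-1)\eps\ell}W_j$. Hence
\begin{equation}\label{sumV}
\sum_{(r_1,\dots,r_j)}V\leq e^{K\eps\ell}.
\end{equation}

\smallskip
\emph{Step 2: inner edges force blocks.} Take $n$ and its diagram as in Section~\ref{secdiag}. Let $r_1,\dots,r_j$ be the relators it involves, ordered so that their multiplicities $k_i$ are non-increasing.

By (D2), the two sides of an inner edge give intervals in two cyclic words $r_i$ and $r_{i'}$. Placed on the corresponding axes, these are geodesics with nearby endpoints. After trimming by $O(1)$, they are therefore matched by an isometry which moves points by $O(1)$.

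Cut the two intervals wherever either passes the origin of its relator. If $i=i'$ and the isometry reverses orientation, cut them also at its fixed points. We obtain $O(1)$ matched pairs $U,U'$ of subwords. We claim that \emph{in one of $U,U'$, all but $O(1)$ of the blocks are forced.}

If $i\neq i'$, or if orientation is reversed, one of the subwords precedes the other, and the claim is clear. Otherwise we may assume that $U'$ is $U$ shifted backwards by $\theta\geq0$ letters within $r=r_i$. If $\theta\geq B$, all blocks in $U$ are forced.

Suppose that $\theta<B$. Write the elements of (D3) as $f=ur^{\pm1}u^{-1}$ and $f'=u'r^{\pm1}u'^{-1}$, where $u,u'$ are the origins of the copies of $r$ containing $U,U'$ on the two axes. By (D3), $y=u^{-1}u'$ is non-trivial. View $U$ as a subpath of the geodesic from $1$ to $r$. Then $y$ moves each point of $U$ by at most $B+O(1)$.

Since $G_0$ is torsion-free, \eqref{disp} applies to $y$. It shows that $\tau(y)\leq B+O(1)$ and that the ends of $U$ are within $O(B)$ of an axis of $y$. So $U$ stays within $O(1)$ of this axis, except for $O(B)$ letters at each end. Some power of $y$ translates the axis backwards by an amount between $2B$ and $4B$. It carries all but $O(1)$ blocks of $U$ to within $O(1)$ of earlier subwords of $r$. This proves the claim.

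\smallskip
\emph{Step 3: adding the scores.} The blocks contained in any subword $U$ have total score at least $-t(U)-O(B)$. If all but $O(1)$ of them are forced, the total is at least $v(U)-O(B)$. So a matched pair scores at least
\[
v(U)-t(U)-O(B)\geq(1-s)h(U)-O(B).
\]
This last inequality is clear if $s=1$, and follows from (iii) otherwise.

Let $H_{\rm in}$ and $H_{\rm out}$ be the sums of $h$ over the inner and the outer edges. Only $O(1)$ blocks are contained in none of the subwords considered, and each scores $O(B)$ in absolute value. Summing over the $k$ faces gives
\[
\log V\geq k(s\gamma-\eps)\ell-sH_{\rm out}+(1-s)H_{\rm in}-O(B).
\]
If $s<1$, then (D2) and (iii) give $H_{\rm out}+2H_{\rm in}\geq k(\gamma-\eps)\ell-O(1)$. So in all cases, for large $\ell$,
\[
\log V\geq\tfrac{1+s}2\,(k\gamma\ell-H_{\rm out})-2K\eps\ell .
\]
By (D1), it follows that
\[
e^{\gamma\ell\A(n)-h(n)}\leq C\big(e^{2K\eps\ell}V\big)^{2/(1+s)}\prod_{\text{filament labels }x}e^{-2h(x)} .
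\]

We now sum over $n$. There are $O(1)$ choices for the shape of the diagram and the multiplicities. Given the relators, each outer edge has $O(\ell^2)$ possible labels, by (D2). The sum over the label of each filament is $O(\ell)$, by Proposition~\ref{gou}(c). These data determine $n$. Since $1\leq2/(1+s)\leq2$, \eqref{sumV} gives $Q(A\ell)\leq1+\ell^{O(1)}e^{6K\eps\ell}$.
\end{proof}

\section{Evaluation of the spectral radius}\label{secrho}

We write $g$ for $g_\lambda$ when $\lambda$ is understood.

\subsection{A measure on the boundary}

This subsection concerns only $G_0$. It recasts part of the analysis of Gou\"ezel and Lalley \cite{GL,Go} in the form we need.

Put $\Theta_\lambda(x,y)=g(x,y)/(g(x)g(y))$. On pairs with bounded Gromov product, $\Theta_\lambda$ is bounded above and below, by Proposition~\ref{gou}(a). By Proposition~\ref{gou}(b), it extends to a positive function on $\Gb^2$ minus the diagonal of $(\partial G_0)^2$, jointly continuous in these variables and in $\lambda\in[\rho,1]$. In particular, for $y\in G_0$, the kernel $\K_\lambda(y,x)=g(y,x)/g(x)$ extends continuously to $x\in\Gb$.

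Call a probability measure $\nu$ on $\partial G_0$ \emph{conformal} if
\[
\int\varphi\,d\nu=\int\varphi(y^{-1}\xi)\,\K_\rho(y,\xi)^2\,d\nu(\xi)
\]
for all $y\in G_0$ and all continuous $\varphi$.

Fix disjoint closed neighbourhoods $O_1,O_2,O_3\subset\Gb$ of three boundary points. There is $D_0$ such that each point of $\Gb$ has Gromov product greater than $D_0$ with points of at most one $O_i$.

\begin{lem}\label{conf}
There is a unique conformal measure $\nu$, and it has full support in $\partial G_0$. As $\lambda\downarrow\rho$, the probability measures $\nu_\lambda=\sigma\sum_xg(x)^2\delta_x$ converge to $\nu$.
\end{lem}

\begin{proof}
Since $\sigma\to0$, any limit of the $\nu_\lambda$ is carried by $\partial G_0$. The substitution $x\mapsto y^{-1}x$ shows that it is conformal.

Uniqueness follows from the usual shadow argument of Patterson--Sullivan theory \cite{Co}. Finitely many translates of a non-empty open set cover $\partial G_0$. So the mass of such a set is bounded below, uniformly over all conformal measures.

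For $D\geq D_0$ large, consider the shadows $\Omega_y=\{\xi\in\partial G_0:(y^{-1}|y^{-1}\xi)\leq D\}$. Each $y^{-1}\Omega_y$ contains some $O_i\cap\partial G_0$, and $\K_\rho(y,\cdot)\asymp1/g_\rho(y)$ on $\Omega_y$. Hence $\nu(\Omega_y)\asymp g_\rho(y)^2$, uniformly in $\nu$.

The shadows with $|y|=j$ cover $\partial G_0$ with bounded multiplicity, and their diameters tend to $0$ with $1/j$. So there is $c>0$ such that $\nu\geq c\nu'$ for any two conformal measures. Given $\nu,\nu'$, take $a$ maximal with $\nu\geq a\nu'$. If $a<1$, then $(\nu-a\nu')/(1-a)$ is conformal, hence at least $c\nu'$, which contradicts maximality. So $\nu=\nu'$.
\end{proof}

Every triple in $\Gb$ with no repeated boundary point has a centre, defined up to bounded distance. We need a continuous version of it. Choose a continuous $\omega_0:\Gb^3\to[0,1]$ which equals $1$ when the three Gromov products are below a large constant, and vanishes when one of them exceeds a larger constant. Divide it by the sum of its $G_0$-translates. On the support of $\omega_0$, this sum is at least $1$ and involves a fixed finite set of translates. We obtain a continuous $\omega\geq0$, with the same support, such that for all these triples
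\begin{equation}\label{unity}
\sum_{x\in G_0}\omega(x\xi_1,x\xi_2,x\xi_3)=1 .
\end{equation}

Fix $D_1$ such that $\omega(x,n^-,n^+)\neq0$ implies $\hgt(n)\leq D_1$. Put
\[
F(\xi,\xi')=\int\omega(x,\xi,\xi')\,\Theta_\rho(x,\xi)\,\Theta_\rho(x,\xi')\,d\nu(x).
\]
This function is continuous on $\Gb^2$ and vanishes when $(\xi|\xi')$ is large. It is the uniform limit of the same integral formed with $\Theta_\lambda$ and $\nu_\lambda$.

\begin{lem}\label{J}
We have $J=\iint\Theta_\rho F\,d\nu\,d\nu$.
\end{lem}

\begin{proof}
Since $\sigma^{-1}=g*g(1)$, the resolvent identity gives $\partial_\lambda(\sigma^2)=4\sigma^3\,g*g*g(1)$. By \eqref{unity},
\begin{align*}
\sigma^3\,g*g*g(1)&=\sigma^3\sum_{x,y,z}\omega(x,y,z)\,g(x,y)\,g(y,z)\,g(z,x)\\
&=\int\omega(x,y,z)\,\Theta_\lambda(x,y)\,\Theta_\lambda(y,z)\,\Theta_\lambda(z,x)\,d\nu_\lambda^{\otimes3}.
\end{align*}
This tends to $\iint\Theta_\rho F\,d\nu\,d\nu$, while $\sigma^2/(\lambda-\rho)\to4J$.
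\end{proof}

For a union $E$ of non-trivial conjugacy classes, put $Z(E)=\sum_{n\in E}g(n)$. Apply \eqref{unity} to the triple $(1,n^-,n^+)$ and then rename $xnx^{-1}$ as $n$. This gives
\begin{equation}\label{unfold}
\sigma Z(E)=\sum_{n\in E}\int\omega(x,n^-,n^+)\,\frac{g(x,nx)}{g(x)^2}\,d\nu_\lambda(x).
\end{equation}
Each class contributes only finitely many $n$, namely elements of height at most $D_1$. The fraction equals $\Theta_\lambda(x,nx)\K_\lambda(n^{-1},x)$, which is continuous in $(\lambda,x)$ for $x\neq n^\pm$. So $Z(c)$ is finite for each class $c$, and $\sigma Z(c)$ converges as $\lambda\downarrow\rho$. This proves the existence of the limit \eqref{chi}, for every $\mu$.

\subsection{Sums over conjugacy classes}

Let $\gamma$ be admissible. By Proposition~\ref{count}, there is a sequence $\eps_\ell\to0$ such that a.a.s.
\begin{equation}\label{Q}
Q(L)\leq e^{\eps_\ell L}\qquad\text{for all }L\geq\ell .
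\end{equation}
We assume this from now on, and the argument becomes deterministic. Limits and $o(\cdot)$ refer to $\ell\to\infty$ and $\lambda\downarrow\rho$ jointly. They are uniform in $R$ and in the set $E$ below.

For a function $\varphi\geq0$ on $N^*$ we write
\[
\langle\varphi\rangle=\sum_{n\in N^*}\varphi(n)\,g(n)\,F(n^-,n^+).
\]
Only elements of height at most $D_1$ contribute.

\begin{lem}\label{classes}
Let $E\subset N^*$ be a non-empty union of conjugacy classes of $G_0$, with $Z(E)<\infty$.
\begin{itemize}
\item[(a)] For fixed $D\geq D_1$, we have $\sum_{n\in E,\ \hgt(n)\leq D}g(n)\asymp\sigma Z(E)$.
\item[(b)] $\langle\one_E\rangle=(1+o(1))\,\sigma Z(E)$.
\item[(c)] If $n\in E$ is chosen with probability $g(n)/Z(E)$, then the law of $(n,n^{-1})$ tends to that of $(\xi,\xi)$, where $\xi$ has law $\nu$.
\end{itemize}
\end{lem}

\begin{proof}
If $\omega(x,n^-,n^+)\neq0$, then $x$ projects to an axis of $n$ within $O(1)$ of $1$. So the geodesics $[1,x]$ and $[n,nx]$ are at distance at least $\kappa\ell-O(1)$. By Proposition~\ref{gou}(b), and since $n^{\pm1}$ is close to $n^\pm$ in $\Gb$,
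\begin{align*}
g(x,nx)&=(1+o(1))\,g(x,n)\,g(1,nx)/g(n)\\
&=(1+o(1))\,g(n)\,g(x)^2\,\Theta_\lambda(x,n^-)\,\Theta_\lambda(x,n^+).
\end{align*}
Substituting in \eqref{unfold} gives
\begin{equation}\label{unfold2}
\sigma Z(E)=\sum_{n\in E,\ \hgt(n)\leq D_1}g(n)\big(F(n^-,n^+)+o(1)\big).
\end{equation}
This proves one inequality in (a).

For the other, let $n\in E$ have height at most $D$. Choose $i$ such that $(x|n^\pm)\leq D_0$ for all $x\in O_i$. For $x\in O_i\cap G_0$ put $n'=x^{-1}nx$. Then $g(n')\geq C^{-1}g(x)^2g(n)$. Moreover, $x^{-1}$ is at bounded distance from the centre of $(1,n'^-,n'^+)$, so each $n'$ comes from boundedly many pairs $(x,n)$. As $\nu_\lambda(O_i)$ is bounded below, summing over $x$ and $n$ completes the proof of (a). Now (b) follows from \eqref{unfold2}.

By (a), the probability that $\hgt(n)\leq D$ is $O(\sigma)$ for each fixed $D$. As $(n|n^{-1})\geq\hgt(n)-O(1)$, any limit law of $(n,n^{-1})$ is carried by the diagonal of $(\partial G_0)^2$. The set $E$ is invariant under conjugation, and
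\[
g(y^{-1}ny)=g(n)\,\K_\lambda(y,ny)\,\K_\lambda(y,n^{-1}).
\]
So the marginal of any limit law is conformal, and Lemma~\ref{conf} gives (c).
\end{proof}

Let $E_1$ be the set of elements of area $1$. Put
\[
\Delta=\sum_{c\subset E_1}\chi(c),\qquad\zeta=e^{-3\gamma\ell/2}.
\]
Apply Lemma~\ref{classes}(a) to $E_1$ and let $\lambda\downarrow\rho$. With \eqref{Q}, this gives
\begin{equation}\label{Delta}
C^{-1}\sum_{r\neq1}e^{-h(r)}\leq\Delta\leq Ce^{-\gamma\ell}Q(2\ell)\leq e^{-\gamma\ell+o(\ell)},
\end{equation}
the sum being over distinct relators.

Likewise, part (b) shows that the value of $\langle\one_{E_1}\rangle$ at $\lambda=\rho$ is $(1+o(1))\Delta$. This sum involves only elements of norm at most $2\ell$, and $\Delta+\zeta$ is exponentially small. So Lemma~\ref{conv} gives
\begin{equation}\label{one}
\langle\one_{E_1}\rangle=(1+o(1))\Delta\qquad\text{for }\rho<\lambda\leq\rho+2(\Delta+\zeta).
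\end{equation}

\subsection{Splitting a relation in two}

A \emph{$D$-splitting} of $n$ is a factorization $n=n_1n_2$ with $n_1,n_2\in N^*$ and $(n_1^{-1}|n_2)\leq D$. The next lemma says that a relation which is long compared with its area splits at most of its points. Its proof uses a counting quasimorphism in the manner of Brooks and of Epstein and Fujiwara \cite{EF}.

\begin{lem}\label{qm}
There is a constant $D'$ with the following property. Let $n\in N^*$ satisfy $|n|=[n]=L$, and let $(p_i)_{i\in\Z}$ be an axis of $n$ with $p_0=1$ and $p_{i+L}=np_i$. Then there are only $O(\ell\A(n))$ indices $i\in\Z/L\Z$ for which $p_i^{-1}np_i$ has no $D'$-splitting.
\end{lem}

\begin{proof}
Choose $D'$ so that every $(2,0)$-quasi-geodesic stays within $D'$ of the vertices of any geodesic with the same endpoints. Call the indices in the statement \emph{bad}, and let $X$ be their number.

Give cost $1/2$ to each oriented edge $(yp_i,yp_{i+1})$ with $y\in N$ and $i$ bad. Give cost $1$ to all other oriented edges of the Cayley graph of $G_0$. Let $c(x,z)$ be the least cost of a path from $x$ to $z$. Cheapest paths are $(2,0)$-quasi-geodesics, so $c(x,z)=c(x,y)+c(y,z)+O(1)$ whenever $y$ is within $O(1)$ of $[x,z]$.

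The function $\psi(x,z)=c(z,x)-c(x,z)$ is antisymmetric, $N$-invariant, and bounded by $\dist(x,z)$. Passing through the centre of a triangle, we see that
\[
\psi(x,z)=\psi(x,y)+\psi(y,z)+O(1)\qquad\text{for all }x,y,z.
\]
If $f=ur^{\pm1}u^{-1}$ with $r\in R$, then $\psi(fu,f)=-\psi(1,u)$. So $\psi(1,f)=\psi(u,fu)+O(1)=O(\ell)$. It follows that $\psi(1,n)=O(\ell\A(n))$.

On the other hand, $c(1,n)\leq L-X/2$. It remains to show that $c(n,1)\geq L-O(1)$.

Suppose a cheapest path from $n$ to $1$ uses a cheap edge $(yp_i,yp_{i+1})$. Then $yp_i$ is within $D'$ of some $p_j$. Multiplying $y$ on the right by a power of $n$ and shifting $i$ accordingly, we may assume that $i\leq j<i+L$. The element $p_i^{-1}yp_i\in N$ then lies within $D'$ of a geodesic from $1$ to $p_i^{-1}np_i$. As $i$ is bad, this forces $y\in\{1,n\}$.

Thus every cheap edge on the path is a forward edge of the axis. All but $O(1)$ of them lie between $p_0$ and $p_L$, where they increase the distance to $1$. The path has at least $L$ steps which decrease this distance, so it costs at least $L-O(1)$.
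\end{proof}

Fix a constant $D_2$, large compared with $D'$ and $D_1$, such that $F(\xi,\xi')=0$ whenever $(\xi|\xi')>D_2$. Let $S(n)$ be the number of $D_2$-splittings of $n$, and let $S_E(n)$ be the number of those with both factors in $E$.

\begin{lem}\label{split}
Let $E$ be as in Lemma~\ref{classes}. Then:
\begin{itemize}
\item[(a)] $\langle S_E\rangle=(J+o(1))\,Z(E)^2$;
\item[(b)] $\langle S(S-1)\rangle=O(Z(N^*)^3)$;
\item[(c)] $\langle\one_{E_1}S\rangle=o(\zeta)$;
\item[(d)] $\langle\one_{E\setminus E_1}\one_{S=0}\rangle=o(\zeta)+o(\sigma Z(E))$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $n_1,n_2\in E$ satisfy $(n_1^{-1}|n_2)\leq D_2$, and put $n=n_1n_2$. Both factors have norm at least $\kappa\ell$. So $n\neq1$, the point $n^+$ is close to $n_1$ in $\Gb$, and $n^-$ is close to $n_2^{-1}$. Hence
\[
\langle S_E\rangle=\sum_{n_1,n_2\in E}g(n_1)\,g(n_2)\,\Theta_\rho(n_2^{-1},n_1)\,F(n_2^{-1},n_1)+o(Z(E)^2).
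\]
Here we used $g(n)=g(n_1)g(n_2)\Theta_\lambda(n_1^{-1},n_2)$, in which $\Theta_\lambda$ is bounded. We replaced $F(n^-,n^+)$ by $F(n_2,n_1^{-1})$, as Lemma~\ref{classes}(c) allows, after which the restriction $(n_1^{-1}|n_2)\leq D_2$ is redundant. Finally we inverted both summation variables. Since $\Theta_\rho F$ is continuous on $\Gb^2$, Lemmas~\ref{classes}(c) and~\ref{J} give (a).

(b) Consider two distinct splittings $n=n_1n_2=n_1'n_2'$, with $|n_1|\leq|n_1'|$. Both $n_1$ and $n_1'$ are within $O(1)$ of $[1,n]$. So $g(n)\leq Cg(n_1)\,g(n_1^{-1}n_1')\,g(n_2')$. The three factors lie in $N^*$ and determine both splittings.

(c) The two factors have norm at most $2\ell$. So the sum is at most $C(e^{-\gamma\ell}Q(2\ell))^2=o(\zeta)$.

(d) Put $\Lambda=\eps_\ell^{-1/2}$, which tends to infinity. By \eqref{Q}, the elements with $\A(n)\geq2$ and $[n]\leq\Lambda\ell\A(n)$ contribute at most
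\[
C\sum_{k\geq2}e^{-\gamma k\ell}\,Q(2\Lambda k\ell)\leq C\sum_{k\geq2}e^{-(\gamma-2\sqrt{\eps_\ell})k\ell}=o(\zeta).
\]

Now consider a class with $[n]>\Lambda\ell\A(n)$, and choose $n$ in it and $(p_i)$ as in Lemma~\ref{qm}. The set $P=\{x:\hgt(x^{-1}nx)\leq D_1\}$ contains the axis and lies within $O(1)$ of it. The map $x\mapsto x^{-1}nx$ sends $\langle n\rangle\backslash P$ onto the elements of the class of height at most $D_1$, and all its fibres have the same cardinality. These elements all have Green function comparable to $g(n)$, by additivity along the axis.

Write $x\in P$ as $p_iy$ with $|y|=O(1)$. A $D'$-splitting of $p_i^{-1}np_i$ conjugates to a $D_2$-splitting of $x^{-1}nx$, by the choice of $D_2$. The set $\langle n\rangle\backslash P$ has at least $[n]$ points, and by Lemma~\ref{qm} only $O(\ell\A(n))$ of them give an element with $S=0$.

So the elements with $S=0$ carry a fraction $O(1/\Lambda)$ of the $g$-weight of the class at height at most $D_1$. Summing over the classes in $E$ and using Lemma~\ref{classes}(a), we get a contribution $O(\sigma Z(E)/\Lambda)$.
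\end{proof}

\subsection{The quadratic equation}

Put $Z=Z(N^*)$. The Green function of $G$ at the identity is $g(1)+Z$. So $Z<\infty$ implies $\|\mu\|_G\leq\lambda$. Conversely, $Z$ is finite and continuous in $\lambda$ for $\lambda>\|\mu\|_G$.

\begin{prop}\label{quad}
We have $\|\mu\|_G-\rho\leq(1+o(1))(\Delta+\zeta)$. If $\zeta=o(\Delta)$, then $\|\mu\|_G-\rho=(1+o(1))\Delta$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1]$ and take $\lambda=\rho+(1+\eps)(\Delta+\zeta)$. By the definition of $J$,
\[
\sigma^2=(4J+o(1))(1+\eps)(\Delta+\zeta).
\]
Let $N_L=\{n\in N^*:[n]\leq L\}$. This is a finite union of classes, so $Z_L=Z(N_L)$ is finite. Also $Z_0=0$.

If $\hgt(n)\leq D_1$, then both factors of a $D_2$-splitting of $n$ have norm at most $[n]+2D_1+2D_2-\kappa\ell<[n]$. Therefore, on such elements,
\[
\one_{N_{L+1}}\leq\one_{E_1}+\one_{N_{L+1}\setminus E_1}\one_{S=0}+S_{N_L}.
\]
Apply $\langle\cdot\rangle$, and use Lemma~\ref{classes}(b), \eqref{one} and Lemma~\ref{split}(a),(d). Uniformly in $L$, we get
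\[
\sigma Z_{L+1}\leq(1+o(1))\big(\Delta+\zeta+JZ_L^2\big).
\]
If $Z_L\leq\sigma/(2J)$, then for large $\ell$ the right side is at most
\[
(1+o(1))\,\frac{\sigma^2}{4J}\Big(\frac1{1+\eps}+1\Big)\leq\frac{\sigma^2}{2J}.
\]
By induction on $L$, we have $Z\leq\sigma/(2J)$. This proves the upper bound.

Now assume that $\zeta=o(\Delta)$. Fix $\eps\in(0,1)$, and suppose that $\|\mu\|_G<\lambda_0:=\rho+(1-\eps)\Delta$ for arbitrarily large $\ell$. Put $\lambda_1=\rho+2(\Delta+\zeta)$. Then $Z$ is continuous on $[\lambda_0,\lambda_1]$, and we have just seen that $Z\leq\sigma/(2J)$ at $\lambda_1$.

On $N^*$ we have
\[
1\geq\one_{E_1}+S-S(S-1)-\one_{E_1}S .
\]
Apply $\langle\cdot\rangle$ at any $\lambda\in[\lambda_0,\lambda_1]$ where $Z\leq2\sigma/J$. There $Z^3=o(Z^2)$, so Lemma~\ref{classes}(b), \eqref{one} and Lemma~\ref{split}(a)--(c) give
\begin{equation}\label{low}
\sigma Z\geq(1-o(1))\big(\Delta+JZ^2\big).
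\end{equation}
This rules out $Z=2\sigma/J$. By continuity $Z<2\sigma/J$ on the whole interval, and so \eqref{low} holds at $\lambda_0$.

Since $\Delta+JZ^2\geq2Z\sqrt{J\Delta}$, we obtain $\sigma(\lambda_0)^2\geq(4J-o(1))\Delta$. But $\sigma(\lambda_0)^2=(4J+o(1))(1-\eps)\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the simple walk and $\gamma=\gamma_1$. By \eqref{intens}, a.a.s.\ no relator is trivial. So \eqref{lower} and \eqref{Delta} show that $-\frac1\ell\log\Delta\to\gamma_1$ in probability. In particular $\zeta/\Delta\to0$, and Proposition~\ref{quad} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Return probabilities do not decrease in a quotient. So the first assertion follows from Proposition~\ref{quad} and \eqref{Delta}, with $\gamma=\gamma_0$.

Let $f\in\mathbb C[G_0]$. For fixed $j$, the coefficient of $(f^*f)^j$ at the identity is a.a.s.\ the same in $G$ and in $G_0$. Its $2j$-th root is at most $\|f\|_G$, and tends to $\|f\|_{G_0}$ as $j\to\infty$. This gives the lower bound.

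For the upper bound we use the positivization trick of Magee and de la Salle \cite{MS}; see also \cite[Lemma~2.26]{vH}. Hyperbolic groups have rapid decay \cite{H}: there is a polynomial $P$ such that $\|f'\|_{G_0}\leq P(n)\|f'\|_2$ whenever $f'$ is supported in the ball of radius $n$.

Let $f$ be supported in the ball of radius $n$, and let $f_j$ be obtained from $(f^*f)^j$ by taking absolute values of the coefficients. It is symmetric and non-negative. After adding an arbitrarily small multiple of the simple walk and normalizing, we may apply the first assertion to it. So, for every $\eps>0$, a.a.s.
\[
\|f\|_G^{2j}\leq\|f_j\|_G\leq\|f_j\|_{G_0}+\eps\leq P(2jn)\,\|f\|_{G_0}^{2j}+\eps .
\]
Since $P(2jn)^{1/2j}\to1$, we conclude by taking $j$ large and then $\eps$ small.
\end{proof}

\section{The free case}\label{secfree}

We now prove Theorem~\ref{free}. Let $G_0$ be the free group with the simple walk. The proof of Theorem~\ref{main} covers cyclically reduced words in this setting, since Propositions~\ref{iso} and~\ref{adm} do.

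Write $2m\lambda=z^{-1}+qz$ with $0<z\leq q^{-1/2}$. Then $g_\lambda(x)=z^{|x|}/(\lambda-z)$, and $\lambda\downarrow\rho$ corresponds to $z\uparrow q^{-1/2}$.

Let $c$ be the class of a cyclically reduced word of length $L$ which is not a proper power. It has $L$ elements of height $0$, and $L(q-1)q^{j-1}$ elements of height $j\geq1$. Therefore
\[
\chi(c)=\lim_{z\uparrow q^{-1/2}}(\lambda-z)\,Lz^L\,\frac{1+(q-1)z^2/(1-qz^2)}{1+(q+1)z^2/(1-qz^2)}
=\frac{(m-1)^2}{m^2\sqrt q}\,L\,q^{-L/2}.
\]
Put $\Sigma=\sum_{r\in R}|r|\,q^{-|r|/2}$. By Lemma~\ref{distinct} and Theorem~\ref{main},
\[
\rho(G)-\rho(G_0)\sim\frac{2(m-1)^2}{m^2\sqrt q}\,\Sigma .
\]
Formula \eqref{grig} reads $m\rho=\sqrt q\,\cosh\big((\eta-\frac12)\log q\big)$. Expanding the hyperbolic cosine gives
\[
\eta(G)-\tfrac12\sim c_m\sqrt\Sigma .
\]

For cyclically reduced words $\Sigma=|R|\,\ell q^{-\ell/2}$, and we are done.

For reduced words, $q^{\ell/2}\Sigma$ is a sum of $|R|$ independent copies of $(\ell-2X)q^X$, where $X$ is the height of a random reduced word. There are $q^L+O(1)$ cyclically reduced words of length $L$, so
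\[
\Pr(X=j)=\frac{m-1}{m}\,q^{-j}\big(1+O(q^{2j-\ell})\big)\qquad(1\leq j<\ell/2).
\]

Suppose that $d>0$, and put $j_0=d\ell+\frac12\log_q\ell$. With probability $1-O(\ell^{-1/2})$, no word has height greater than $j_0$. The sum truncated at $j_0$ has expectation
\[
(1+o(1))\,|R|\,\frac{m-1}m\sum_{j\leq j_0}(\ell-2j)=(1+o(1))\,\frac{m-1}m\,d(1-d)\,\ell^2\,|R| .
\]
Its variance is $O(|R|\ell^2q^{j_0})=O(|R|^2\ell^{5/2})$. By Chebyshev's inequality,
\[
\Sigma\sim\Big(1-\frac1m\Big)\,d(1-d)\,\ell^2\,q^{-(1/2-d)\ell},
\]
which is the first formula of Theorem~\ref{free}.

At $d=0$ there is a single relator $r$, and the computation gives
\[
\eta(G)-\tfrac12\sim c_m\sqrt{|r|}\,q^{-|r|/4}.
\]
Thus, at $d=0$, the second formula of Theorem~\ref{free} must be read with $\ell$ equal to the length $|r|$ of the relator \emph{after cyclic reduction}. In terms of the original length of a reduced word, it acquires the random factor $q^{X/2}$, with $X$ distributed as above.

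\end{document}
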